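# Two bricks, a spacer and a plug: a short proof that tiling with five polyominoes is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved that it is undecidable whether five given polyominoes tile the plane by translation. We give a short proof, directly from the domino problem, that needs only four polyominoes. A Wang tile is recorded as the horizontal displacement of a brick in a wall. The displacements are powers of 5, so a single equation between four bricks shows that every wall encodes a Wang tiling. The same argument gives Kim's companion theorem on three polyominoes with rotations.

## 1. Introduction

A *polyomino* is a finite, edge-connected union of squares of the unit grid. We prove the following two theorems.

**Theorem 1.** For each fixed $k\ge 4$, and in particular for $k=5$, no algorithm decides whether $k$ given polyominoes tile the plane by translation.

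**Theorem 2.** No algorithm decides whether three given polyominoes tile the plane when rotations by multiples of $90^\circ$ are also allowed.

All the polyominoes we construct are simply connected.

### Previous results

Golomb [4] proved undecidability for an unbounded number of polyominoes. Ollinger [8] proved it for 11 polyominoes under translation and for 5 with rotations. Yang and Zhang [10, 11] lowered the first number to 8 and then to 7. Kim [5] obtained 5 under translation and 3 with rotations.

In concurrent work, Stade [9] obtained 4 under translation and sketched a proof for 3 polyominoes with rotations. If disconnected tiles are allowed, translational tiling is known to be undecidable for four tiles [12] and for three [7]. Those two results do not imply Theorem 1.

### What is new

The numbers in Theorems 1 and 2 are due to Kim and Stade. Our contribution is a much simpler proof.

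Kim encodes colours along rods, transmits them through wires, uses 17 edge labels, and forces the global pattern by a geometric case analysis. Stade forces a "weave pattern" with eleven families of matching rules. He then simulates an intermediate tiling problem by a cycle of operations on the gaps in that pattern.

Our proof needs no wires, no cycle of operations and no analysis of the global pattern. It uses two matching rules and one equation, and it only ever examines the tile directly above a given tile. Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is needed only for Theorem 2.

Several ingredients have precedents. A small extra tile that implements matching rules is used in [3, 5, 9]. Rows of blocks separated by variable gaps appear in [9]. Symbols are stored as displacements in [6, 8]. Separating sums by means of powers of an integer is the usual Sidon-set device. The new step is Lemma 2: with two colours of brick, restricting the offsets of touching bricks already encodes the domino problem.

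### The one result we use

An instance of the *domino problem* consists of a finite nonempty set $T$ of symbols and two relations $H,V\subseteq T\times T$. A *solution* is a map $\tau:\mathbb Z^2\to T$ such that
$$(\tau(i,j),\tau(i+1,j))\in H,\qquad (\tau(i,j),\tau(i,j+1))\in V\qquad\text{for all } i,j.$$
Wang tiles are the case in which $H$ and $V$ say that edge colours match.

**Berger's theorem** [1]. No algorithm decides whether an instance has a solution.

By compactness (König's lemma), an instance that has a solution on the quadrant $\mathbb N^2$ has one on $\mathbb Z^2$.

We place all polyominoes on the integer grid. This standard convention loses nothing (see, for example, [2]). Given a tiling with real translation vectors, choose a translate of $\mathbb Z^2$ that misses all tile boundaries. The tiles partition its points into copies of the same shapes.

## 2. From the domino problem to brick walls

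We first normalize the instance. Attach two bits to each symbol. Require a horizontal step to flip only the first bit, and a vertical step to flip only the second. This does not affect solvability, because the bits can be taken to be $i$ and $j$ modulo 2.

Call a symbol *red* or *blue* according to its first bit, and rename the symbols as distinct powers of 5. Now:

- the two symbols of a pair in $H$ have different colours;
- the two symbols of a pair in $V$ have the same colour but are distinct.

Let $M=\max T$. Any two symbols differ by less than $M$.

We use three pieces on a grid of *cells*. The *red brick* and the *blue brick* are horizontal bars of $4M$ cells, and the *spacer* is a single cell. Write $x(Q)$ for the column of the leftmost cell of a brick $Q$. A brick $Q'$ *rests on* $Q$ if some cell of $Q'$ is directly above a cell of $Q$. Its *offset* from $Q$ is $x(Q')-x(Q)$.

A *wall* is a nonempty family of disjoint bricks and spacers in which the cell above every occupied cell is occupied, and which obeys two rules.

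**(W1)** No spacer is directly above a spacer or an end cell of a brick.

**(W2)** If $Q'$ rests on $Q$, then its offset is either
$$3M+t'-t\ \text{ with }(t,t')\in H,\qquad\text{or}\qquad -3M+t'-t\ \text{ with }(t,t')\in V,$$
where $t$ has the colour of $Q$ and $t'$ has the colour of $Q'$.

Offsets of the first kind lie in $(2M,4M)$, and those of the second kind lie in $(-4M,-2M)$. The picture to keep in mind is the following, where `o` is a spacer.

```
               [---- λρQ = ρλQ ---]
[------- λQ -------]oooooooooo[------- ρQ -------]
               [-------- Q -------]
```

**Lemma 1.** If the instance has a solution, then some wall covers the plane.

*Proof.* Let $\tau$ be a solution. For each $(i,j)$, place a brick $Q_{i,j}$ with the colour of $\tau(i,j)$ in row $i+j$, at
$$x(Q_{i,j})=3M(i-j)+\tau(i,j).$$
Consecutive bricks in a row, $Q_{i,j+1}$ and $Q_{i+1,j}$, start more than $5M$ apart, so there is a gap between them. Fill all the gaps with spacers.

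In the row above $Q_{i,j}$, the bricks $Q_{i+1,j}$ and $Q_{i,j+1}$ have offsets of the first and second kind respectively. All other bricks in that row have offsets exceeding $8M$ in absolute value, so they do not rest on $Q_{i,j}$. This gives (W2).

These two bricks cover the cells above the two ends of $Q_{i,j}$. The gap between them therefore lies over non-end cells of $Q_{i,j}$. This gives (W1). ∎

**Lemma 2.** If a wall exists, then the instance has a solution.

*Proof.* By (W1), the wall contains a brick, and every brick $Q$ has a brick $\rho Q$ above its right end cell and a brick $\lambda Q$ above its left end cell. The offset of $\rho Q$ is nonnegative, so it is of the first kind. The offset of $\lambda Q$ is nonpositive, so it is of the second kind. For each $Q$, fix pairs $(h_Q,h'_Q)\in H$ and $(v_Q,v'_Q)\in V$ as in (W2), so that
$$x(\rho Q)-x(Q)=3M+h'_Q-h_Q,\qquad x(\lambda Q)-x(Q)=-3M+v'_Q-v_Q.$$

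The bricks $\lambda\rho Q$ and $\rho\lambda Q$ lie in the same row, and each starts less than $2M$ from $x(Q)$. Since they have length $4M$, they overlap. Hence
$$\lambda\rho Q=\rho\lambda Q.$$
Computing the position of this brick along both routes and rearranging gives
$$(v_Q+h_{\lambda Q})+(h'_Q+v'_{\rho Q})=(h_Q+v'_Q)+(v_{\rho Q}+h'_{\lambda Q}).$$

Each side is a sum of four powers of 5. There are no carries in base 5, so the two sides have the same terms, with multiplicity.

The brick $\lambda Q$ has the colour of $Q$, while $\rho Q$ and $\lambda\rho Q$ have the other colour. So on each side, the terms in the first bracket have the colour of $Q$, and those in the second have the other colour. Therefore, as multisets,
$$\{v_Q,\,h_{\lambda Q}\}=\{h_Q,\,v'_Q\},\qquad \{h'_Q,\,v'_{\rho Q}\}=\{v_{\rho Q},\,h'_{\lambda Q}\}.$$
Since $v_Q\ne v'_Q$ and $v_{\rho Q}\ne v'_{\rho Q}$, we conclude that for every brick $Q$,
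$$v_Q=h_Q,\qquad h_{\lambda Q}=v'_Q,\qquad v_{\rho Q}=h'_Q.$$

Put $\sigma(Q)=h_Q=v_Q$. Then
$$(\sigma(Q),\sigma(\rho Q))=(h_Q,h'_Q)\in H,\qquad (\sigma(Q),\sigma(\lambda Q))=(v_Q,v'_Q)\in V.$$
Fix a brick $Q_0$. Since $\rho$ and $\lambda$ commute, $\tau(i,j)=\sigma(\rho^i\lambda^jQ_0)$ is a solution on $\mathbb N^2$. Hence there is a solution on $\mathbb Z^2$. ∎

## 3. From walls to polyominoes

Give the $8M+1$ cells of the three pieces distinct labels. The labels of two vertically adjacent cells determine the types of their pieces and their relative position. So (W1) and (W2) amount to a computable list of *forbidden pairs*
$$(a_1,b_1),\dots,(a_n,b_n),$$
meaning that label $b_s$ may not be directly above label $a_s$.

We now pass to a finer grid, whose squares we call *pixels*, and use the following shapes.

```
   short      long      wide       plug

     #          #       #####      ## ##
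                #       #####      #####
                        #####      #####
```

The *plug* is the wide shape with the short shape removed.

For each label $a$ we build a *block*. Start with a rectangle of height 5, divided into $n+1$ slots of width 9. At the centre of each slot, cut a *socket* into the top side and attach a *peg* below the bottom side, as follows.

| Slot | Socket | Peg |
|---|---|---|
| $s\le n$ | short if $a=a_s$, otherwise wide | wide if $a=b_s$, otherwise short |
| $n+1$ | long | long |

Stack block $b$ directly on block $a$, with their rectangles aligned. In each slot, either the peg fills the socket exactly, or a short peg sits in a wide socket, or a wide peg collides with a short socket. A collision occurs in slot $s$ exactly when $(a,b)=(a_s,b_s)$. This proves:

**(F)** The two blocks overlap if and only if $(a,b)$ is forbidden. If they do not overlap, each hole between them is a translate of the plug.

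Replace the cells of the red brick, the blue brick and the spacer by their blocks, joined side by side. **These three shapes and the plug are our four polyominoes.** In each of them, every column of pixels is an interval, and all these intervals meet a common row. So all four are simply connected.

**Lemma 3.** Every tiling by translates of these four polyominoes contains a block, and every block has a block stacked directly on it.

*Proof.* Call the short and long pegs *thin*. By construction, every pixel of a tile outside its thin pegs lies in a $2\times2$ square contained in that tile. Such a square cannot enter a notch of width 1 in another tile. So the pixels of such a notch can be covered only by thin pegs.

The plug has a notch of width 1 and has no pegs. Hence plugs alone do not tile, and there is a block.

Now consider the long socket of any block. Both of its pixels are covered by thin pegs. The deeper pixel is enclosed on three sides, so it belongs to the same tile as the other pixel. Distinct pegs of a tile are not adjacent, so the two pixels form a long peg. Long pegs and long sockets occur only in slot $n+1$, so the block carrying this peg is stacked directly on the given block. ∎

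**Proof of Theorem 1.** Suppose the instance has a solution. Take the wall of Lemma 1 and replace its cells by blocks. By (F), there are no overlaps, and plugs fill the holes. So the four polyominoes tile the plane.

Conversely, suppose they tile the plane. Choose a block, extend its rectangle to a grid of rectangles, and consider all the non-plug tiles aligned with this grid. No two of them use the same rectangle, because the bottom row of a block's rectangle is solid. By Lemma 3, the rectangle above each used rectangle is used. By (F), no forbidden pair occurs. These tiles therefore form a wall, and the instance has a solution by Lemma 2.

The polyominoes are computable from the instance, so Berger's theorem gives the case $k=4$. For $k>4$, add horizontal bars of spacer blocks, of different lengths, until there are $k$ polyominoes. Such bars can be cut back into spacers, so they do not affect whether a tiling exists. ∎

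## 4. Three polyominoes with rotations

When rotations are allowed, the two bricks can be two orientations of a single piece.

Use a *square* of $4M\times4M$ cells and a *rod* of $1\times4M$ cells. Call the square red in its reference orientation, and blue after a quarter turn anticlockwise. The two sides that are on top in these two orientations are its *heads*. Each pair of opposite sides contains exactly one head.

We allow only the following contacts along edges, together with their rotated copies.

**(C1)** A long side of a rod coincides with a side of a square or with a long side of another rod.

**(C2)** An end of a rod touches a non-corner cell of a square.

**(C3)** A red or blue square rests on a red or blue square, with horizontal offset as in (W2).

**Lemma 4.** The instance has a solution if and only if squares and rods tile the plane with only allowed contacts.

*Proof.* Given a solution, stretch the wall of Lemma 1 vertically by the factor $4M$. Bricks become squares, and spacers become rods. The gap between $Q_{i,j+1}$ and $Q_{i+1,j}$ is nonempty and lies over non-end cells of $Q_{i,j}$. It also lies under non-end cells of $Q_{i+1,j+1}$, because that brick rests on both. So every contact is allowed.

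Conversely, take a tiling with only allowed contacts. It contains a square, since the end of a rod can touch nothing else. Call a side of a square *flush* if it coincides with a long side of a rod. If a side is not flush, the contacts at both of its ends are of type (C3). The offsets are nonzero, so the neighbouring squares project beyond both ends of that side.

Consider two adjacent sides of a square, and the cell diagonally outside their common corner.

- If neither side were flush, two different squares would cover that cell.
- If both were flush, two rod ends would touch that cell on adjacent sides. It would then be a corner cell of its piece, contrary to (C2).

So flush and non-flush sides alternate around every square. In particular, every square has a non-flush head.

Call a square *good* if its top side is a non-flush head. After rotating the whole tiling, we may assume that a good square exists. If $Q$ is good, let $\lambda Q$ and $\rho Q$ be the squares above its top left and top right cells.

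In (C3), exactly one of the two touching sides is a head, and it faces up. So the contacts of $Q$ with $\lambda Q$ and $\rho Q$ are unrotated copies of (C3). Thus $\lambda Q$ and $\rho Q$ are red or blue, and their offsets obey (W2). Their bottom sides are not flush, so neither are their top sides. Hence they are good.

The proof of Lemma 2 now applies to the good squares, with these maps $\lambda$ and $\rho$, and gives a solution. ∎

**Proof of Theorem 2.** Give the unit edges on the boundaries of the square and the rod distinct labels. Two labels in contact determine the relative position of their pieces, up to a common rotation. So (C1)–(C3) amount to a symmetric list of forbidden pairs $(a_1,b_1),\dots,(a_n,b_n)$. From this list, define the row of sockets and the row of pegs of each label as in Section 3.

Enlarge each cell to a square of side $18(n+1)+10$ pixels. Decorate each boundary edge as follows. Turn the piece so that the edge faces up, and leave 5 pixels free at each end. Cut the edge's row of sockets into the left half. Attach its row of pegs, turned through $180^\circ$, to the right half. Our three polyominoes are the decorated square, the decorated rod and the plug.

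When two edges meet, the pegs of each enter the sockets of the other, slot by slot. By (F), the pieces overlap if the pair is forbidden, and otherwise plugs fill the holes. So a tiling with only allowed contacts gives a tiling by the three polyominoes.

Conversely, take a tiling by the three polyominoes. The argument with $2\times2$ squares in Lemma 3 does not depend on orientation. It shows that a non-plug tile occurs, and that every long socket is filled by a long peg. That peg must be attached at the open end of the socket, which forces the two labelled edges to coincide.

Thus every labelled edge meets another one exactly. The pieces reached from one non-plug tile by successive contacts therefore lie on a common grid of cells and occupy all of it. No two share a cell, because the centre of each cell of a piece is solid. By (F), all their contacts are allowed.

Lemma 4 and Berger's theorem complete the proof. ∎
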